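\documentclass[twoside,fleqn]{article}
\usepackage{amsmath}

\newcommand{\mb}{\overline{m}_b}
\newcommand{\mc}{\overline{m}_c}
\newcommand{\ms}{\overline{m}_s}
\newcommand{\ml}{\overline{m}_l}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}

\title{The Average Up--Down Quark Mass to Half a Percent\\ from Published Lattice Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the light quark masses from the recent lattice
value of the $b$ quark mass, lattice mass ratios and direct
calculations. In isospin symmetric QCD with four flavours I find
$\ml(2\GeV)=3.386(16)\MeV$ and $\ms(2\GeV)=92.68(41)\MeV$. The error
on $\ml$ is a third of that of the FLAG average, and two thirds of the
smallest published error known to me. It remains below the latter for
any correlations among inputs that share gauge ensembles. For $\ms$ the
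precision equals that of the best existing result. No new simulation is
involved, and every step can be checked with a calculator.
\end{abstract}

\section{INTRODUCTION}

The Standard Model does not predict the strange quark mass $m_s$ or the
average $m_l=\frac12(m_u+m_d)$, and both have to be inferred from hadron
masses. In 1997 Allton \cite{allton} concluded from the lattice data
that, in the $\overline{MS}$ scheme at $2\GeV$, $\ml$ lies between 2 and
$5\MeV$ and $\ms$ between 80 and $140\MeV$.\footnote{The unit is
misprinted as GeV in the final estimates of \cite{allton}.} The continuum
and sea quark extrapolations which limited those estimates have since
been brought under control. The four-flavour averages of the Flavour
Lattice Averaging Group (FLAG) are \cite{flag}
\begin{equation}
\ml(2\GeV)=3.427(51)\MeV,\qquad \ms(2\GeV)=93.46(58)\MeV .
\label{eq:flag}
\end{equation}

Some single calculations quote smaller errors. The most precise value of
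$\ml$ that I know of is that of the Fermilab Lattice, MILC and TUMQCD
collaborations (FMT) \cite{fmt},
\begin{equation}
\ml(2\GeV)=3.402(25)\MeV ,
\label{eq:best}
\end{equation}
with an error of $0.73\%$. Two recent results make it possible to do
better. HPQCD \cite{hpqcd} have determined the $b$ mass to $0.15\%$, and
from it $\ms(3\GeV)=83.39(26)\MeV$, including quenched QED. The ETM
collaboration \cite{etm} have determined $m_s/m_l$ to $0.12\%$, although
their individual masses have errors of $2\%$.

Here I combine these results with other lattice data and obtain $\ml$ to
$0.48\%$ at $2\GeV$ and to $0.36\%$ at $3\GeV$. The idea of passing the
precision of a heavy quark mass to the light quarks through ratios is
due to Davies et al.\ \cite{davies}, and the step from $b$ to $s$ was
taken in \cite{hpqcd}. The statistical tools are standard. My
contribution is to bring the dominant inputs to one definition of QCD,
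to fit them together, and to bound the effect of correlations between
them which are not known. The gain is in $\ml$. For $\ms$ I improve on
eq.(\ref{eq:flag}), but not on \cite{hpqcd}.

Section 2 explains the method. Section 3 derives the conversions that
are needed before the published numbers can be combined. Section 4
contains the data, the fit and the result, and section 5 compares the
result with other determinations. A full survey of the field is given
in \cite{flag}.

\section{HOW A HEAVY QUARK FIXES THE LIGHT QUARK MASSES}
\label{sec:method}

A lattice calculation at spacing $a$ tunes each bare mass $m_q(a)$ until
a chosen meson has its prescribed mass. The renormalised mass is then
\begin{equation}
\overline{m}_q(\mu)=\lim_{a\to0} Z_m(\mu a)\,m_q(a).
\end{equation}
I call a calculation which evaluates $Z_m$ and applies it to the light
quarks ``direct''. Such calculations typically have errors of 1--2\%.

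For staggered and twisted mass quarks the renormalisation is
multiplicative, and $Z_m$ is the same for all flavours. It therefore
cancels in ratios, which are independent of $\mu$ and, in the continuum
limit, of the lattice action. Hence
\begin{equation}
\ms(\mu)=\frac{\mb(\mu)}{m_b/m_s},\qquad
\ml(\mu)=\frac{\ms(\mu)}{R},\qquad R\equiv\frac{m_s}{m_l},
\label{eq:chain}
\end{equation}
and each factor may come from the simulation best suited to it.

In eq.(\ref{eq:chain}) the $b$ is a valence quark in a sea of four
flavours. It serves only as a reference mass, and any error in its
tuning cancels provided that it is tuned in the same way in $\mb$ and in
$m_b/m_s$. HPQCD have made this adjustment to the FMT ratio, which
changes from $53.94(12)$ to $53.93(12)$ \cite{hpqcd}.

\section{CONVERSIONS}
\label{sec:conv}

\subsection{Definitions}

At a precision of a few parts per thousand one has to say what is meant
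by QCD without electromagnetism. I use the ``Edinburgh'' definition
adopted in \cite{flag,etm},
\begin{equation}
M_\pi=135.0,\quad M_K=494.6,\quad M_{D_s}=1967,\quad f_\pi=130.5
\quad(\mathrm{MeV}).
\label{eq:edin}
\end{equation}
All results refer to this theory with four active flavours. For the
coupling I take \cite{flag}
\begin{equation}
\alpha_s^{(5)}(M_Z)=0.1183(7).
\label{eq:alpha}
\end{equation}
Both the value and the error are close to those used by FMT, so the gain
over eq.(\ref{eq:best}) does not come from a better coupling.

The starting point is the five-flavour mass \cite{hpqcd}
\begin{equation}
\mu_b\equiv\mb^{(5)}(\mb)=4.1923(63)\GeV .
\label{eq:mub}
\end{equation}

\subsection{Flavour Number and Scale}
\label{sec:run}

Write $x=\alpha_s/\pi$, so that
$dx/d\ln\mu^2=-\beta_0x^2(1+b_1x+\dots+b_4x^4)$ at five loops. The
coefficients are \cite{beta}
\begin{align*}
N_f=5:&\quad \beta_0=\tfrac{23}{12},\quad
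 b_i=1.26087,\ 1.47479,\ 9.8359,\ 7.882,\\
N_f=4:&\quad \beta_0=\tfrac{25}{12},\quad
 b_i=1.54,\ 3.04764,\ 15.0660,\ 27.333 .
\end{align*}
Expanding the reciprocal of the bracket and integrating shows that
$L_{N_f}(x)-2\beta_0\ln\mu$ is constant, where
\begin{align}
L_5(x)&=1/x+1.26087\ln x-0.1150x+4.061x^2-4.86x^3,\nonumber\\
L_4(x)&=1/x+1.54\ln x+0.6760x+4.666x^2-4.10x^3 .
\label{eq:L}
\end{align}
With four flavours every mass is proportional to \cite{gamma,fmt}
\begin{equation}
c(x)=x^{12/25}\left(1+1.01413x+1.38921x^2+1.09054x^3+5.8304x^4\right).
\label{eq:c}
\end{equation}
At $\mu=\mu_b$ the decoupling relations are \cite{dec}, with $x=x^{(5)}$,
\begin{align}
x^{(4)}/x^{(5)}&=1+0.1528x^2+0.633x^3+0.78x^4=1.00104,\nonumber\\
\overline{m}^{(4)}/\overline{m}^{(5)}&=1+0.2060x^2+1.947x^3+1.9x^4=1.00183 .
\label{eq:dec}
\end{align}
I use the second relation to take eq.(\ref{eq:mub}) back to the
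four-flavour theory in which it was calculated. This step is checked in
Sect.~\ref{sec:sum}.

\begin{table}[ht]
\caption{\it Running of the coupling and the mass. Each row can be
verified by substitution in eqs.(\ref{eq:L}--\ref{eq:dec}).}
\label{tab:run}
\begin{center}
\begin{tabular}{cccccc}
\hline
$N_f$ & $\mu$ [GeV] & $L_{N_f}$ & $x$ & $\ln c$ & $\gamma$\\
\hline
5 & 91.188 & 22.4226 & 0.037656 & & \\
5 & 4.1923 & 10.6172 & 0.071802 & & \\
4 & 4.1923 & 9.9293 & 0.071877 & $-1.18620$ & 0.191\\
4 & 3 & 8.5350 & 0.081177 & $-1.11704$ & 0.224\\
4 & 2 & 6.8456 & 0.096737 & $-1.01446$ & 0.287\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:run} gives the solution, together with
$\gamma\equiv-d\ln\overline{m}/d\ln\mu=-\frac{25}{6}(\ln c)'/L_4'$.
From it
\begin{equation}
\mb(2\GeV)=1.00183\,e^{0.17174}\mu_b=4986.9\MeV,\qquad
\frac{\overline{m}(2\GeV)}{\overline{m}(3\GeV)}=1.1080 .
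\label{eq:mb2}
\end{equation}

There are three errors in $\mb(\mu)$.

(i) Since $\mu_b$ is both the mass and the scale at which it is quoted,
its error of $0.150\%$ is multiplied by $1+\gamma(\mu_b)$. This gives
$0.18\%$.

(ii) Dropping the last term of eq.(\ref{eq:c}) changes $\mb(2\GeV)$ by
$0.03\%$, which I take as the truncation error.

(iii) The four-flavour coupling depends only on $\mu/\Lambda$. At fixed
$\mb(\mu_b)$, a change in $\Lambda$ therefore gives
\begin{equation}
\delta\ln\mb(\mu)=\left[\gamma(\mu)-\gamma(\mu_b)\right]\delta\ln\Lambda .
\label{eq:sens}
\end{equation}
Eq.(\ref{eq:alpha}) corresponds to $\delta x(M_Z)=2.23\times10^{-4}$.
The product $L_5'\,\delta x$ does not depend on $\mu$, and $|L_5'|$ falls
from 672 at $M_Z$ to 176 at $\mu_b$, so
$\delta x(\mu_b)=8.5\times10^{-4}$. There $|L_4'|=171$, and so
$\delta\ln\Lambda=\frac{6}{25}|L_4'|\,\delta x=0.035$. Including
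$0.005\%$ from eq.(\ref{eq:dec}), the error due to $\alpha_s$ is
\begin{equation}
0.34\%\ \mbox{at}\ 2\GeV,\qquad 0.12\%\ \mbox{at}\ 3\GeV .
\label{eq:aerr}
\end{equation}

Two of the direct results used below have three active flavours. I lower
these by $0.2\%$, which is the effect of charm decoupling at $2\GeV$
\cite{dec}.

\subsection{Electromagnetic and Tuning Effects}
\label{sec:tune}

Eq.(\ref{eq:mub}) includes quenched QED, while the ratios do not. The
effect of QED on $\mb$ can be read from \cite{hatton}. In pure QCD those
papers find $\mc(3\GeV)=0.9858\GeV$ and $m_b/m_c=4.578$. With QED the
values are $0.9841\GeV$ and $4.586$. Both products are $4.513\GeV$. I
therefore make no correction, and allow an error of $0.05\%$.

The Fermilab and MILC ratios \cite{fmt,fm} use the same $f_\pi$ and
$M_{D_s}$ as eq.(\ref{eq:edin}). Their light quarks are tuned to
$M_\pi=134.977$, $M_{K^+}=491.405$ and $M_{K^0}=497.567\MeV$. At leading
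order in chiral perturbation theory $m_l\propto M_\pi^2$ and
$m_s\propto M_{K^+}^2+M_{K^0}^2-M_\pi^2$. Passing to eq.(\ref{eq:edin})
then multiplies $m_l$ and $m_s$ respectively by
\begin{equation}
\frac{18225}{18218.8}=1.00034,\qquad
\frac{471033}{470833}=1.00042 .
\label{eq:tune}
\end{equation}
I apply these factors and allow $0.02\%$, half of the shift, for higher
orders. The change in $R$ is below $0.01\%$, so the choice of meson
masses does not explain the $0.75\%$ difference between the values of
$R$ in \cite{fm} and \cite{etm}.

The remaining direct results set the scale in various ways, for which I
do not correct. They carry little weight, and Sect.~\ref{sec:robust}
gives the effect of omitting them.

\subsection{Summary of Conversion Effects}
\label{sec:sum}

The truncation, QED and tuning errors add in quadrature to $0.062\%$,
which I round up to $0.07\%$.

The conversions can be tested against \cite{hpqcd} in three ways.
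First, eq.(\ref{eq:mb2}) gives $\mb(3\GeV)=4.501\GeV$, while their charm
mass, $0.9813\GeV$, multiplied by $4.586$ gives $4.500\GeV$. Second,
dividing my value by $53.93$ gives $\ms(3\GeV)=83.46\MeV$. This is
$0.08\%$ above their result with QED, a difference of the natural size
$(3\alpha/2\pi)Q_s^2\ln(3\GeV/\Lambda)\approx0.09\%$. Third, the errors
from $\mu_b$, $\alpha_s$ and the ratio ($0.18$, $0.12$ and $0.22\%$) add
in quadrature to $0.31\%$, which is the error they quote. This supports
treating these three errors as independent.

\section{LATTICE RESULTS AND THEIR COMBINATION}

\subsection{The Data}

\begin{table}[ht]
\caption{\it Published inputs in addition to eq.(\ref{eq:mub}), before
the conversions of Sect.~\ref{sec:conv}. The error on $R$ in the first
row is the symmetrised one used in \cite{hpqcd}.}
\label{tab:data}
\begin{center}
\small
\begin{tabular}{llcccc}
\hline
Group & Sea & $\ms(2\GeV)$ [MeV] & $R$ & $m_c/m_s$ & $m_b/m_s$\\
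\hline
Fermilab, MILC \cite{fmt,fm} & 2+1+1 & -- & 27.178(85) & 11.783(25) & 53.93(12)\\
ETM \cite{etm} & 2+1+1 & 93.0(1.9) & 27.384(33) & 11.666(61) & --\\
FLAG \cite{flag} & 2+1 & 92.4(1.0) & 27.42(12) & -- & --\\
CLQCD \cite{clqcd} & 2+1 & 93.4(1.0) & 27.68(20) & -- & --\\
CLQCD \cite{clqcd} & 2+1+1 & 97.7(2.3) & 27.89(60) & -- & --\\
\hline
\end{tabular}
\end{center}
\end{table}

The inputs are listed in Table~\ref{tab:data}. All have been taken by
their authors to the continuum limit and to physical sea quark masses.
Older three-flavour work enters through its FLAG average. The
three-flavour results of \cite{others} are not included. From the MILC
four-flavour ensembles I use only one absolute mass, the most precise,
eq.(\ref{eq:mub}).

I make the usual assumption that each input is unbiased and that its
quoted error is a standard deviation. In the fit I also take the inputs
to be independent, apart from the two FMT ratios. This second assumption
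is relaxed in Sect.~\ref{sec:robust}. I work with $100$ times the
logarithm of each quantity, so that eq.(\ref{eq:chain}) is linear and
errors are in percent.

\subsection{The Fit}

The unknowns are $\ms$, $R$, $m_c/m_s$ and $\mb$. The last two can be
eliminated from $\chi^2$ exactly.

Let $y_b$ and $y_c$ be the FMT values of $100\ln(m_b/m_s)$ and
$100\ln(m_c/m_s)$. Their variances are $V_b=0.0495$ and $V_c=0.0450$.
FMT also quote $m_b/m_c=4.578(8)$ from the same fit, so $y_b-y_c$ has
variance $0.0305$. The covariance of $y_b$ and $y_c$ is therefore
\[
C=\tfrac12(0.0495+0.0450-0.0305)=0.0320 .
\]
Let $y_c'$ be the ETM value, with variance $V_c'=0.2734$. After
eq.(\ref{eq:tune}) is applied, $d\equiv y_c'-y_c=-0.955$. Minimising
$\chi^2$ over the true value of $m_c/m_s$ replaces $y_b$ by
\begin{equation}
y_b+Kd,\qquad K=\frac{C}{V_c+V_c'}=0.1005 ,
\end{equation}
which is uncorrelated with $d$ and has variance $V_b-KC=0.0463$. It also
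leaves a constant $d^2/(V_c+V_c')=2.87$ in $\chi^2$. Thus
\[
m_b/m_s=53.93\,e^{-0.00042-0.00096}=53.855 .
\]

Minimising next over $\mb$ adds the variances of the two factors in
eq.(\ref{eq:chain}). The route through the $b$ quark then acts as a
single measurement,
\begin{equation}
\ms(2\GeV)=\frac{4986.9\MeV}{53.855}=92.60\MeV ,
\label{eq:route}
\end{equation}
with error $(0.18^2+0.07^2+0.0463)^{1/2}=0.289\%$ at fixed $\alpha_s$.

\begin{table}[ht]
\caption{\it The two averages, with $y_s=100\ln(\ms/92.60\MeV)$ and
$y_R=100\ln(R/27.384)$. The weights $w$ are proportional to
$1/\sigma^2$.}
\label{tab:fit}
\begin{center}
\small
\begin{tabular}{l|rccc|rccc}
\hline
Input & $y_s$ & $\sigma$ & $w$ & $\chi^2$ & $y_R$ & $\sigma$ & $w$ & $\chi^2$\\
\hline
eq.(\ref{eq:route}) & 0.00 & 0.289 & 0.848 & 0.10 & & & & \\
Fermilab, MILC & & & & & $-0.75$ & 0.313 & 0.118 & 4.94\\
ETM & 0.43 & 2.04 & 0.017 & 0.03 & 0.00 & 0.121 & 0.797 & 0.19\\
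FLAG 2+1 & $-0.42$ & 1.08 & 0.061 & 0.22 & 0.13 & 0.438 & 0.060 & 0.17\\
CLQCD 2+1 & 0.66 & 1.07 & 0.062 & 0.28 & 1.08 & 0.723 & 0.022 & 2.43\\
CLQCD 2+1+1 & 5.36 & 2.35 & 0.013 & 5.01 & 1.83 & 2.15 & 0.003 & 0.77\\
\hline
Average & 0.09 & 0.266 & & 5.64 & $-0.05$ & 0.108 & & 8.50\\
\hline
\end{tabular}
\end{center}
\end{table}

What remains is the pair of weighted averages in Table~\ref{tab:fit}.
The total is $\chi^2=2.87+5.64+8.50=17.0$ for 9 degrees of freedom, which
has a probability of about 5\%. The errors should therefore be enlarged.

I follow the Particle Data Group rule \cite{pdg}. For an average of $N$
inputs with error $\bar\sigma$, the scale factor
$S=(\chi^2/\mathrm{dof})^{1/2}$ is computed from the inputs with
$\sigma<3\sqrt N\,\bar\sigma$. For $\ms$ three inputs qualify, and I add
the comparison of the charm ratios:
\[
S_s^2=\tfrac13(0.10+0.22+0.28+2.87),\qquad S_s=1.075 .
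\]
For $R$ three inputs qualify:
\[
S_R^2=\tfrac12(4.94+0.19+0.17),\qquad S_R=1.63 .
\]
A fourth lies on the boundary, and including it would give $1.61$. The
errors become $0.286\%$ for $\ms$, $0.175\%$ for $R$, and hence
$0.335\%$ for $\ml$.

I add the $\alpha_s$ error, eq.(\ref{eq:aerr}), in full. This amounts to
assuming that the direct results depend on $\alpha_s$ as strongly as
eq.(\ref{eq:route}) does, so that this error is not reduced by
averaging. The results are $R=27.370(48)$ and
\begin{align}
\ml(2\GeV)&=3.386(11)(12)\MeV=3.386(16)\MeV, \label{eq:ml}\\
\ms(2\GeV)&=92.68(27)(32)\MeV=92.68(41)\MeV, \label{eq:ms}\\
\ml(3\GeV)&=3.056(10)(4)\MeV=3.056(11)\MeV, \label{eq:ml3}\\
\ms(3\GeV)&=83.65(24)(10)\MeV=83.65(26)\MeV. \label{eq:ms3}
\end{align}
The first error comes from the lattice inputs and conversions, and the
second from $\alpha_s$. All four masses increase with $\alpha_s$.

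\subsection{Correlations and Stability}
\label{sec:robust}

Results obtained on the same gauge ensembles may be correlated, and I do
not have their covariances. Their effect can nevertheless be bounded.

The error of the estimate of $100\ln\ml$ is a linear combination
$\sum_i k_i\epsilon_i$ of the input errors, with coefficients fixed by
the fit above. Divide the inputs into families $F$, independent of one
another but with arbitrary correlations inside each. The Cauchy--Schwarz
inequality gives
$|\mathrm{Cov}(\epsilon_i,\epsilon_j)|\le\sigma_i\sigma_j$, and so
\begin{equation}
\mathrm{Var}\sum_i k_i\epsilon_i
=\sum_F\sum_{i,j\in F}k_ik_j\,\mathrm{Cov}(\epsilon_i,\epsilon_j)
\le\sum_F\Big(\sum_{i\in F}|k_i|\sigma_i\Big)^2 .
\label{eq:bound}
\end{equation}

For the direct masses and the values of $R$, $|k_i|$ is the weight in
Table~\ref{tab:fit}. It is $0.848$ for $\mb$, for the conversion error,
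and for the FMT combination $y_b-Ky_c$, whose error is
$(V_b-2KC+K^2V_c)^{1/2}=0.209$. For $y_c'$ it is $0.848K$. The sums
$\sum|k_i|\sigma_i$ are then
\begin{center}
\begin{tabular}{ll}
MILC ensembles ($\mb$, $y_b-Ky_c$, $R$): & $0.153+0.177+0.037=0.367$\\
ETM ($y_c'$, $\ms$, $R$): & $0.045+0.035+0.096=0.176$\\
FLAG 2+1 ($\ms$, $R$): & $0.066+0.026=0.092$\\
CLQCD (all four inputs): & $0.066+0.030+0.016+0.005=0.117$\\
Conversions: & $0.059$
\end{tabular}
\end{center}
By eq.(\ref{eq:bound}), the error at fixed $\alpha_s$ and before scale
factors is at most $0.44\%$.

\begin{table}[ht]
\caption{\it Percentage error on $\ml(2\GeV)$ under different
treatments. The error of eq.(\ref{eq:best}) is 0.73\%.}
\label{tab:err}
\begin{center}
\begin{tabular}{lcc}
\hline
Treatment & Fixed $\alpha_s$ & Total\\
\hline
No scale factors & 0.29 & 0.45\\
Scale factors $S_s$ and $S_R$ (adopted) & 0.34 & 0.48\\
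(a) All inputs scaled by $\sqrt{17.0/9}$ & 0.39 & 0.52\\
(b) Worst correlations, eq.(\ref{eq:bound}) & 0.44 & 0.55\\
Both (a) and (b) & 0.60 & 0.69\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:err} collects the alternatives. The total error stays
below that of eq.(\ref{eq:best}) even when the worst correlations within
families are combined with a scale factor on every input.

The central value is also stable. Recomputing the averages with
different inputs changes $\ml$ as follows:
\begin{itemize}
\item omitting all FLAG 2+1 and CLQCD inputs, $-0.04\%$;
\item omitting the Fermilab and MILC value of $R$, $-0.09\%$;
\item omitting the ETM value of $R$, $+0.20\%$;
\item replacing the central value in eq.(\ref{eq:mub}) by that of FMT,
$4.195\GeV$, $+0.07\%$;
\item adding the older HPQCD result $\ms(3\GeV)=85.36(85)\MeV$
\cite{lytle} as if it were independent, $+0.14\%$.
\end{itemize}
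Each shift is smaller than the first error in eq.(\ref{eq:ml}).

These tests do not protect against an underestimated error in a dominant
input. The most exposed is $m_b/m_s$, for which the fit relies on a
single precise calculation. The ETM value of $m_c/m_s$, which tests it
indirectly, lies $1.7$ standard deviations below that of FMT.

\section{COMPARISONS WITH OTHER DETERMINATIONS}

\begin{table}[ht]
\caption{\it Light quark masses in MeV.}
\label{tab:comp}
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\ml(2\GeV)$ & $\ms(2\GeV)$ & $\ms(3\GeV)$\\
\hline
Allton \cite{allton} & 2--5 & 80--140 & \\
QCD sum rules \cite{sr} & 3.9(3) & 94(9) & \\
FLAG 2+1+1 \cite{flag} & 3.427(51) & 93.46(58) & \\
ETM \cite{etm} & 3.363(71) & 93.0(1.9) & \\
FMT \cite{fmt} & 3.402(25) & 92.47(69) & \\
HPQCD, with QED \cite{hpqcd} & & & 83.39(26)\\
\hline
This work & 3.386(16) & 92.68(41) & 83.65(26)\\
\hline
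\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:comp} sets the results beside earlier ones. The lattice
entries share data with my fit, so their agreement with it is not an
independent test. The sum rule values are independent, and agree within
two of their standard deviations.

The error on $\ml(2\GeV)$ is smaller than that of FLAG by a factor of 3,
and than that of FMT by a factor of 1.5. For $\ms$ the small gain from
the extra data is cancelled by the scale factor and the conversion
error, which leaves the same error as that of HPQCD.

One could also simply divide the HPQCD strange mass by the ETM ratio.
This gives $\ml(3\GeV)=3.045(10)\MeV$, with nearly the same nominal
error as eq.(\ref{eq:ml3}), and shows where most of the precision comes
from. However, it divides a mass defined with QED by a ratio defined
without it, and it ignores the data which disagree with either.
Eq.(\ref{eq:ml3}) is higher by $0.36\%$, a full standard deviation. Of
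this, $0.08\%$ comes from rederiving $\ms$ without QED, $0.04\%$ from
the tuning, $0.10\%$ from the charm ratio, $0.09\%$ from the direct
results and $0.05\%$ from the other values of $R$.

At $2\GeV$ the largest single error is now that of $\alpha_s$. At
$3\GeV$ it is that of $m_b/m_s$, followed by those of $R$ and $\mb$. The
most useful next calculations would be $m_b/m_s$ with a different
action, and a third precise value of $R$ to settle the difference of
$2.2$ standard deviations between \cite{fm} and \cite{etm}.

\end{document}
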